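\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\chords}[2]{\foreach \ia/\ib in {#2}{%
  \draw[#1,thick] ({180-22.5*(\ia)}:1.3)--({180-22.5*(\ib)}:1.3);}}
\newcommand{\gon}[2]{\begin{tikzpicture}
  \chords{black}{2/3,4/5,6/7,-2/-3,-4/-5,-6/-7}#2
  \foreach \ia in {-7,...,8}{\fill ({180-22.5*(\ia)}:1.3) circle (1.2pt);}
  \foreach \ia in {1,...,7}{
    \node at ({180-22.5*\ia}:1.52) {\scriptsize$\ia$};
    \node at ({180+22.5*\ia}:1.52) {\scriptsize$\bar{\ia}$};}
  \node at (180:1.52) {\scriptsize$u$};
  \node at (0:1.52) {\scriptsize$v$};
  \node at (0,-2.05) {#1};
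\end{tikzpicture}}

\title{Simpler Counterexamples to the Happy Edge Conjecture\\ in Plane Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flip turns a plane spanning tree into another one by exchanging a single edge.
According to the happy edge conjecture, any two such trees are joined by a shortest
flip sequence that leaves their common edges in place. Aichholzer, Dorfer, Kramer,
Rieck, and Vogtenhuber recently refuted it, with $16$ points in general position
($12$ flips against $13$) and with $30$ points in convex position ($19$ flips
against $20$).

We give simpler proofs of both theorems, with the same numbers. In convex position we
use a mirror-symmetric instance, for which one short edge count yields both lower
bounds and only six flips have to be checked. In general position we give a new
instance that needs only $13$ points and also covers compatible flips.
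\end{abstract}

\section{Introduction}

In a reconfiguration problem, one wants to get from one configuration to another with
few elementary moves. For plane spanning trees on $n$ points, the usual move is the
\emph{flip}, which exchanges one edge for another. Avis and Fukuda~\cite{AF} showed
that $2n-4$ flips always suffice. For points in convex position, the largest number of
flips needed lies between $(11/7-o(1))n$ and $5n/3-3$~\cite{BDKUV,BKUV}.

An edge that belongs to both the initial and the target tree is called \emph{happy}.
Removing it looks wasteful, since a later flip has to put it back. This suggests the
following statement, which Aichholzer et al.~\cite{Reconf} formulated for convex
position and confirmed there by computer for up to ten points.

\begin{conjecture}[Happy edge conjecture]\label{conj}
Between any two plane spanning trees on the same point set, some shortest flip
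sequence removes no happy edge.
\end{conjecture}

Aichholzer, Dorfer, Kramer, Rieck, and Vogtenhuber~\cite{Counter} disproved
Conjecture~\ref{conj} in both general and convex position. In their instances, each
side of a happy edge $uv$ needs two auxiliary edges. Once $uv$ is out of the way, the
two sides can share these edges. This saves two flips, while restoring $uv$ costs one.

\subsection{Our contribution}

We keep this mechanism and realize it by instances that are easier to analyze. The
three results below contain those of~\cite{Counter}, and their proofs rely on no
earlier result.

\begin{theorem}\label{thm:general}
For every $n\ge13$, and in particular for $n=16$, some set of $n$ points in general
position has two plane spanning trees at flip distance $12$ with a happy edge $uv$
such that preserving $uv$ takes at least $13$ flips. Every shortest flip sequence
between them removes $uv$ and no other happy edge.
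\end{theorem}

\begin{corollary}\label{cor}
In general position, Conjecture~\ref{conj} is also false for compatible flips.
\end{corollary}

\begin{theorem}\label{thm:convex}
On $30$ points in convex position, there are two plane spanning trees at flip distance
$19$ with a happy edge $uv$ such that preserving $uv$ takes at least $20$ flips. Every
shortest flip sequence between them removes $uv$ and no other happy edge.
\end{theorem}

In general position, the instance of~\cite{Counter} has four pairs of mutually
blocking leaves, which are kept apart by several happy edges. We also use blocking
leaves, but let each leaf block two others. Two auxiliary edges are then needed at the
same moment, so that $uv$ is the only separating edge required.

In convex position, the proof in~\cite{Counter} splits the instance along $uv$ and
excludes a sequence of nine flips in each half by determining its structure. A separate
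argument gives the lower bound of $19$, and the upper bound is a list of $19$ flips to
be checked. From that proof we retain the four groups of seven points, the pattern of
crossings within a group, and the use of an initial edge as a barrier between two
groups. The groups in~\cite{Counter} have different shapes on the two sides of $uv$. We
use a single shape, which differs from their upper one in three edges, and make the
target tree the mirror image of the initial tree. Six flips then generate the whole
sequence. The analysis of the halves is replaced by an edge count that holds for flip
sequences of any length, with or without $uv$ (Lemma~\ref{lem:convexParking}). The same
count shows that preserving $uv$ can cost linearly many additional flips
(Remark~\ref{rem}).

\subsection{Definitions and concepts}

Let $P$ be a finite set of points in the plane, no three of them collinear. An
\emph{edge} is a segment between two points of $P$, and two edges \emph{cross} if they
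have a common interior point. A spanning tree on $P$ is \emph{plane} if none of its
edges cross.

\paragraph{Flips.}
For a plane spanning tree $T$ and edges $e\in T$ and $f\notin T$, the exchange $e\to f$
is a \emph{flip} if $T-e+f$ is a plane spanning tree. This is the case exactly when $e$
lies on the cycle of $T+f$ and $f$ crosses no edge of $T-e$. The flip is
\emph{compatible} if $f$ does not cross $e$ either. A \emph{flip sequence} leads by
flips from an initial tree $T_I$ to a target tree $T_F$, and it \emph{preserves} an edge
if all its trees contain that edge. Its \emph{length} is its number of flips, and the
least possible length is the \emph{flip distance}.

\paragraph{Counting edges.}
We call the edges of $T_I\setminus T_F$ \emph{red} and those of $T_F\setminus T_I$
\emph{blue}. An edge that occurs in a flip sequence but is not in $T_I\cup T_F$ is a
\emph{parking edge}. An edge \emph{meets} a set of points if it has an endpoint in that
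set. For every proper subset $X$ of $P$,
\begin{equation}\label{eq:count}
  \text{every spanning tree has at least $|X|$ edges that meet $X$.}
\end{equation}
To see this, root the tree outside $X$ and take the edge from each point of $X$ to its
parent.

The following lemma is the accounting behind the mechanism of~\cite{Counter}.

\begin{lemma}\label{lem:account}
Let $uv$ be a happy edge and let $m$ be the number of blue edges. Let $U,L\subset P$ be
disjoint sets such that every edge between $U$ and $L$ crosses $uv$. Suppose that
\begin{enumerate}
\item[(i)] in every flip sequence, each of $U$ and $L$ is met by at least two parking
edges, and
\item[(ii)] some flip sequence has length $m+3$.
\end{enumerate}
Then the flip distance is $m+3$, preserving $uv$ takes at least $m+4$ flips, and every
shortest flip sequence removes $uv$ and no other happy edge.
\end{lemma}

\begin{proof}
A flip sequence has to insert every blue edge, each of its parking edges, and every
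happy edge that it removes. If it preserves $uv$, then no parking edge meets both $U$
and $L$, so there are at least $m+4$ insertions. If it removes $uv$, then there are at
least $m+2+1$ insertions, and more if it removes a second happy edge.
\end{proof}

\subsection{Further related work}

For triangulations of a convex polygon, Sleator, Tarjan, and Thurston~\cite{STT} proved
that shortest flip sequences keep all common diagonals. For trees in convex position,
Conjecture~\ref{conj} becomes true if only compatible flips are allowed~\cite{ADV}, so
Corollary~\ref{cor} has no convex counterpart. The stronger conjecture that parking
edges can be chosen on the convex hull was refuted in~\cite{Structural}. The idea of
forcing additional flips by letting every blue edge cross several red edges goes back
to Hernando, Hurtado, M\'arquez, Mora, and Noy~\cite{HHMMN}.

\section{Counterexample for general point sets}

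\paragraph{Construction.}
Take the points
\begin{gather*}
  s=(-5,0),\quad u=(-4,0),\quad v=(4,0),\quad t=(5,0),\quad z=(0,5),\\
  a_1=(0,1),\quad a_2=(1,2),\quad b_1=(0,3),\quad b_2=(0,4),
\end{gather*}
and the reflections $a_i',b_i'$ of $a_i,b_i$ in the $x$-axis. Throughout this section,
$i$ and $j$ range over $\{1,2\}$. If $n>13$, add the points $(6,0),\dots,(n-8,0)$. Both
trees contain the path that joins consecutive points of the $x$-axis. The nine other
points are leaves, attached as in Figure~\ref{fig:general} by the edges
\[
  zt,\ a_it,\ b_iu,\ a_i's,\ b_i'v\quad\text{in }T_I,
  \qquad\qquad
  zs,\ a_is,\ b_iv,\ a_i't,\ b_i'u\quad\text{in }T_F .
\]
Thus $m=9$. Put $U=\{a_1,a_2,b_1,b_2\}$ and $L=\{a_1',a_2',b_1',b_2'\}$. Every edge
between $U$ and $L$ crosses $uv$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.48]
\foreach \sh/\sg/\col/\nm in {0/1/red/I,16/-1/blue/F}{
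\begin{scope}[shift={(\sh,0)}]
  \draw[thick] (-5,0)--(8,0);
  \draw[\col,thick] (0,5)--({5*(\sg)},0)
    (0,1)--({5*(\sg)},0) (1,2)--({5*(\sg)},0)
    (0,3)--({-4*(\sg)},0) (0,4)--({-4*(\sg)},0)
    (0,-1)--({-5*(\sg)},0) (1,-2)--({-5*(\sg)},0)
    (0,-3)--({4*(\sg)},0) (0,-4)--({4*(\sg)},0);
  \foreach \px in {6,7,8}{\fill (\px,0) circle (4pt);}
  \foreach \px/\py/\lb in {-5/0/s,-4/0/u,4/0/v,5/0/t,0/5/z,0/1/a_1,1/2/a_2,
      0/3/b_1,0/4/b_2,0/-1/a_1',1/-2/a_2',0/-3/b_1',0/-4/b_2'}{
    \node[circle,draw,fill=white,inner sep=0pt,minimum size=3.8mm]
      at (\px,\py) {\tiny$\lb$};}
  \node at (-4,4) {$T_{\nm}$};
\end{scope}}
\end{tikzpicture}
\caption{The two trees for $n=16$, before perturbation. Happy edges are black.}
\label{fig:general}
\end{figure}

We list all crossings among the edges of $T_I\cup T_F$ and the two vertical edges
$a_ia_i'$. The triangles $sa_1t\subset sa_2t\subset szt$ are nested, as are
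$ub_1v\subset ub_2v\subset szt$, and both $a_i$ lie in the interior of $ub_1v$. Hence
the crossings are exactly these:
\begin{enumerate}
\item[(a)] $a_it$ crosses $b_jv$, and $a_is$ crosses $b_ju$; the same holds for $a_i'$
and $b_j'$;
\item[(b)] both vertical edges cross $uv$, and $a_2a_2'$ also crosses $a_1t$ and
$a_1't$.
\end{enumerate}
Each crossing in (a) involves a red and a blue edge, so both trees are plane. No point
lies in the interior of a tree edge or of an edge $a_ia_i'$, and all crossings mentioned
are transversal. A sufficiently small perturbation therefore puts the points in general
position while keeping this list and the crossings of $uv$ with the edges between $U$
and $L$.

\paragraph{Why each side needs two parking edges.}
Every blue edge at $U$ or $L$ displaces two red edges at once.

\begin{lemma}\label{lem:generalParking}
In every flip sequence from $T_I$ to $T_F$, each of $U$ and $L$ is met by at least two
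parking edges.
\end{lemma}

\begin{proof}
Consider the first tree of the sequence in which a blue edge meets $U$. It has only one
such edge, and by (a) this edge crosses the red edges of two other points of $U$. In
this tree, those two points are therefore met by parking edges only, and
by~\eqref{eq:count} by at least two. The argument for $L$ is identical.
\end{proof}

\paragraph{Twelve flips suffice.}
Table~\ref{tab:general} transforms $T_I$ into $T_F$, with the two vertical edges as
parking edges. Its third column shows that each step yields a spanning tree. Its last
column is read off from (a) and (b), and every edge listed there is absent when the step
begins. So all twelve steps are compatible flips.

\begin{table}[htb]
\centering
\caption{Twelve compatible flips from $T_I$ to $T_F$.}\label{tab:general}
\smallskip
\begin{tabular}{|c|l|l|l|}\hline
No. & flip & reason for a tree & edges that would cross the new edge\\\hline\hline
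1 & $uv\to zs$ & cycle $z,s,u,v,t$ & none\\
2, 3 & $a_it\to a_ia_i'$ \ ($i=1$ first) & $a_i$ is a leaf
     & $uv$; for $i=2$ also $a_1t$, $a_1't$\\
4, 5 & $b_iu\to b_iv$ & $b_i$ is a leaf & $a_1t$, $a_2t$\\
6, 7 & $a_i's\to a_is$ & cycle $s,a_i,a_i'$ & $b_1u$, $b_2u$\\
8, 9 & $b_i'v\to b_i'u$ & $b_i'$ is a leaf & $a_1's$, $a_2's$\\
10, 11 & $a_ia_i'\to a_i't$ \ ($i=2$ first) & $a_i'$ is a leaf
     & $b_1'v$, $b_2'v$; for $i=1$ also $a_2a_2'$\\
12 & $zt\to uv$ & cycle $z,s,u,v,t$ & $a_1a_1'$, $a_2a_2'$\\\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:general} and Corollary~\ref{cor}]
Lemma~\ref{lem:generalParking} and Table~\ref{tab:general} give conditions (i) and (ii)
of Lemma~\ref{lem:account} with $m=9$, which proves the theorem. The corollary follows
because the twelve flips are compatible.
\end{proof}

\section{Counterexample for convex point sets}

In convex position, two edges cross exactly when their four endpoints are distinct and
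alternate along the convex hull.

\paragraph{Construction.}
Let $u$ and $v$ be opposite vertices of a regular $30$-gon, with $uv$ horizontal. Going
from $u$ to $v$, divide the upper vertices into two \emph{blocks} $A$ and $B$ of seven
consecutive points. Let $A'$ and $B'$ be their reflections in the line $uv$, so that the
cyclic order is $u,A,B,v,B',A'$. Within each block, number the points $1,\dots,7$ in the
direction from $u$ to $v$. We write $b$ and $b'$ for the points numbered $1$ in $B$ and
$B'$. In a tree, a block \emph{hangs from $u$} or \emph{hangs from $v$} if the edges that
meet it are
\begin{align*}
  &23,\ 45,\ 67\quad\text{and}\quad u1,\ u2,\ 26,\ 46 &&\text{(hanging from $u$),}\\
  &23,\ 45,\ 67\quad\text{and}\quad 13,\ 14,\ 57,\ 5v &&\text{(hanging from $v$).}
\end{align*}
These edges form a plane tree on the block together with $u$ or $v$, respectively. Both
forms appear in the leftmost drawing of Figure~\ref{fig:convex}. Note that
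\begin{equation}\label{eq:cross}
  \text{$13$ and $14$ cross both $u2$ and $26$,}\qquad
  \text{$57$ and $5v$ cross both $26$ and $46$.}
\end{equation}

The tree $T_I$ consists of $uv$, the blocks $A,B$ hanging from $u$, and the blocks
$A',B'$ hanging from $v$. It is plane, since two blocks on the same side of $uv$ occupy
separate wedges at the point from which they hang. The tree $T_F$ is the reflection of
$T_I$ in the line $uv$. Every block thus changes the point from which it hangs, and
$m=16$. Put $U=A\cup B$ and $L=A'\cup B'$. Every edge between $U$ and $L$ crosses $uv$.

\begin{figure}[htb]
\centering
\gon{$S_0$}{\chords{black}{0/8}
  \chords{red}{0/1,0/2,2/6,4/6,-1/-3,-1/-4,-5/-7,-5/8}}\hfill
\gon{$S_4$}{\chords{green!60!black}{4/-4}
  \chords{red}{0/1,-1/-3,-1/-4,-5/-7,-5/8}\chords{blue}{0/-1,1/3,5/7}}\hfill
\gon{$S_6=\overline{S_4}$}{\chords{green!60!black}{4/-4}
  \chords{red}{0/1,-1/-3,-5/-7}\chords{blue}{0/-1,1/3,1/4,5/7,5/8}}\hfill
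\gon{$S_{10}=\overline{S_0}$}{\chords{black}{0/8}
  \chords{blue}{0/-1,0/-2,-2/-6,-4/-6,1/3,1/4,5/7,5/8}}
\caption{In $S_0$, the upper block hangs from $u$ and the lower block from $v$.
Lemma~\ref{lem:swap} interchanges their roles using one parking edge (green).}
\label{fig:convex}
\end{figure}

\paragraph{Why each side needs two parking edges.}
Each block needs a parking edge. If one edge serves both $A$ and $B$, it displaces $ub$,
which calls for another.

\begin{lemma}\label{lem:convexParking}
In every flip sequence from $T_I$ to $T_F$, each of $U$ and $L$ is met by at least two
parking edges.
\end{lemma}

\begin{proof}
For $Z\in\{A,B\}$, let $T_Z$ be the first tree of the sequence that lacks one of the red
edges $u2,26,46$ of $Z$. It still contains the other two, so by~\eqref{eq:cross} it
contains no blue edge of $Z$. Apart from parking edges and possibly $u1$, at most five
edges of $T_Z$ therefore meet $Z$: those two red edges and $23,45,67$.
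Applying~\eqref{eq:count} to the six points $2,\dots,7$ of $Z$, we find a parking edge
$p_Z\in T_Z$ that meets them. If $p_A\ne p_B$, these are two parking edges meeting $U$.
Otherwise $p_B$ joins $A$ to $B\setminus\{b\}$, and so it crosses $ub$, the edge $u1$ of
$B$. Then $ub\notin T_B$, and~\eqref{eq:count} applied to all seven points of $B$ gives
two parking edges of $T_B$ that meet $B$.

Reflecting and reversing the sequence gives another flip sequence from $T_I$ to $T_F$.
The claim for $U$ in that sequence is the claim for $L$ in the given one.
\end{proof}

\paragraph{Nineteen flips suffice.}
We first treat one upper and one lower block on their own. Consider $16$ points in
convex position, in the cyclic order $u,1,\dots,7,v,\bar7,\dots,\bar1$. Let $S_0$ consist
of $uv$, the unbarred block hanging from $u$, and the barred block hanging from $v$. For
a tree $S$, let $\overline S$ be its image under the map $i\leftrightarrow\bar\imath$
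that fixes $u$ and $v$. This map reverses the cyclic order, so it sends flips to flips.

\begin{lemma}\label{lem:swap}
There is a sequence of ten flips from $S_0$ to $\overline{S_0}$ that begins with
$uv\to u\bar1$ and ends with $u1\to uv$.
\end{lemma}

\begin{proof}
Define $S_1,\dots,S_6$ by the following exchanges.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|l|c|}\hline
No. & flip & cycle closed by the new edge & tree edges that it crosses\\\hline\hline
1 & $uv\to u\bar1$ & $u,\bar1,\bar4,\bar5,v$ & none\\
2 & $26\to 4\bar4$ & $4,\bar4,\bar1,u,2,6$ & $26$\\
3 & $u2\to 13$ & $1,3,2,u$ & $u2$\\
4 & $46\to 57$ & $5,7,6,4$ & $46$\\
5 & $\bar1\bar4\to 14$ & $1,4,\bar4,\bar1,u$ & none\\
6 & $\bar5v\to 5v$ & $5,v,\bar5,\bar4,4$ & none\\\hline
\end{tabular}
\end{center}
In each row, the removed edge lies on the cycle and no other edge is crossed, so all six
are flips. Both $S_4$ and $S_6$ contain $4\bar4$, the edges $u1,13,23,45,57,67$, and
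their barred images. The two remaining edges are $\bar1\bar4,\bar5v$ in $S_4$ and $14,5v$
in $S_6$. Hence $S_6=\overline{S_4}$, and we continue with
$\overline{S_3},\overline{S_2},\overline{S_1},\overline{S_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Starting from $T_I$, apply Lemma~\ref{lem:swap} with $B$ as the unbarred and $A'$ as the
barred block. The other two blocks do not interfere: their trees are pendant at $u$ and
at $v$, and otherwise lie outside the convex hull of the $16$ points involved. Now $A,A'$
hang from $u$ and $B,B'$ hang from $v$. For the same reason we can apply
Lemma~\ref{lem:swap} again, with $A$ unbarred and $B'$ barred, and we arrive at $T_F$.

Of these $20$ flips, the tenth is $ub\to uv$ and the eleventh is $uv\to ub'$. Replacing
the two by the single flip $ub\to ub'$ leaves $19=m+3$ flips. This is condition (ii) of
Lemma~\ref{lem:account}, and Lemma~\ref{lem:convexParking} is condition (i).
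\end{proof}

\begin{remark}\label{rem}
With $k$ blocks on each side, that is, on $14k+2$ points, preserving $uv$ costs at least
$k/3-1$ additional flips. For the upper bound, apply Lemma~\ref{lem:swap} $k$ times,
always to the last upper block that hangs from $u$ and the first lower block that hangs
from $v$. Merging flips as above leaves $9k+1$ of them.

For the lower bound, the proof of Lemma~\ref{lem:convexParking} shows that every upper
block is met by two parking edges, or by one that meets no earlier upper block. Let each
parking edge that meets an upper block pay $2/3$ to the earliest such block and $1/3$ to
the other, if there is one. Every upper block receives at least $2/3$, so at least $2k/3$
parking edges meet the upper blocks. The same holds below $uv$. Preserving $uv$ therefore
takes at least $8k+4k/3$ flips.
\end{remark}

\section{Conclusion}

In both counterexamples, the lower bounds come from the fact that a spanning tree needs
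$|X|$ edges to attach a set $X$ of points. We do not know whether $13$ points in general
position and $30$ points in convex position are the fewest possible. By the computation
in~\cite{Reconf}, a counterexample in convex position has at least $11$ points.

\end{document}
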